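\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\KK}{\mathbb K}
\newcommand{\GG}{\mathbb G}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\setlist[enumerate]{label=\textup{(\alph*)}}

\makeatletter
\newcommand{\runinsections}{%
  \renewcommand{\@secnumfont}{\bfseries}%
  \renewcommand\section{\@startsection{section}{2}%
    \z@{.5\linespacing\@plus.7\linespacing}{-.5em}{\normalfont\bfseries}}}
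\let\plainsection\section
\makeatother

\begin{document}

\title[On birational modifications of flexible varieties]
{On birational modifications of flexible varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be obtained from a locally stably flexible variety by a sequence of blow-ups with smooth centers.
We prove that $X \times \A^N$ is covered by flexible open subsets for some~$N$, which answers the stable form of a question of Kaliman, Kutzschebauch, and Truong.
We also treat arbitrary proper birational morphisms.
As an application, we show that if one affine cone over a smooth projective variety $Y$ is stably flexible then so is every affine cone over every smooth projective variety with a birational morphism to~$Y$.
\end{abstract}

\maketitle

\runinsections

\section{} \label{sect_intro}

All varieties below are irreducible, separated, and defined over an algebraically closed field $\KK$ of characteristic zero.
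An open subset is \textit{big} if its complement has codimension at least~$2$.
An \textit{affine bundle} is a Zariski locally trivial $\A^r$-bundle whose transition maps are affine transformations.

Let $Y$ be a smooth quasi-affine variety.
An action of $\GG_a$ on $Y$ is determined by its velocity field, which is a locally nilpotent derivation of~$\KK[Y]$.
We call such vector fields \textit{LNDs on}~$Y$ and write $\SAut(Y)$ for the group generated by their flows.
The variety $Y$ is \textit{flexible} if every tangent space $T_yY$ is spanned by values of LNDs (see~\cite{AFKKZ}) and \textit{stably flexible} if $Y \times \A^N$ is flexible for some~$N$.
Thus, for us, these terms include smoothness and quasi-affineness.
A variety is \textit{locally flexible} (resp. \textit{locally stably flexible}) if it is covered by flexible (resp. stably flexible) open subsets.

These varieties are a principal source of algebraically elliptic varieties in the sense of Gromov, who raised in~\cite{Gr} the problem of how ellipticity behaves under birational maps.
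Gromov observed that a covering by affine spaces survives the blow-up of a point; the same holds for centers that are linear in the charts (see~\cite{APS}).
L\'arusson and Truong~\cite{LT} proved that the blow-up with an arbitrary smooth center of a variety covered by big open subsets of $\A^n$ is subelliptic.
Kaliman, Kutzschebauch, and Truong~\cite{KKT} extended this to all locally stably flexible varieties.
In both theorems the conclusion is weaker than the hypothesis, so they cannot be applied to a second blow-up, and question Q2 in the introduction of~\cite{KKT} asks whether the hypothesis itself is preserved.
For smooth projective rational varieties, ellipticity is known by other methods, which do not produce automorphisms (see~\cite{AKZ},~\cite{Ba}).

It is remarked in~\cite[\S\,4.2]{Za} that a covering by stably flexible affine charts need not survive a blow-up.
We consider the stable form of the question, in which one first multiplies by an affine space and then chooses the charts.
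In other words, we work with the varieties $X$ such that $X \times \A^N$ is locally flexible for some~$N$.
This class contains all locally stably flexible varieties, and we show that it is closed under blow-ups with smooth centers (Corollary~\ref{crl_KKT}).
We do not assert that the charts are products with~$\A^N$.
If arbitrary affine bundles are allowed in place of $X \times \A^N$ then the analogous statement holds for all proper birational morphisms (Corollary~\ref{crl_birational}).
Blow-downs are not considered here.

\section{}

We shall use three known properties of flexible varieties.
For (a), see \cite[Thm.~0.1]{AFKKZ} and, in the quasi-affine case, \cite{APS} and~\cite{FKZ}.
Part (b) is the main theorem of~\cite{FKZ}.
Part (c) is the transversality theorem \cite[Thm.~1.15]{AFKKZ} applied to the action on pairs of distinct points, which is transitive by~(a).

\begin{theorem} \label{thm_known}
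Let $Y$ be a smooth quasi-affine variety.
\begin{enumerate}
\item
$Y$ is flexible if and only if $\SAut(Y)$ is transitive on~$Y$.
In this case the action is $2$-transitive provided that $\dim Y \ge 2$.

\item
If $Y$ is flexible then so is every big open subset of~$Y$.

\item
Suppose $Y$ is flexible, $\dim Y \ge 2$, and $Y^{(2)}$ is the complement of the diagonal in $Y \times Y$.
Then there are LNDs $\delta_1, \ldots, \delta_s$ on $Y$ such that the automorphisms $\beta_\sigma = \exp(\sigma_1\delta_1) \circ \cdots \circ \exp(\sigma_s\delta_s)$ have the following property: if $R_1, R_2 \subset Y^{(2)}$ are locally closed and $\dim R_1 + \dim R_2 < 2\dim Y$ then $R_1 \cap \beta_\sigma(R_2) = \varnothing$ for all $\sigma$ in a dense open subset of~$\A^s$.
\end{enumerate}
\end{theorem}

By a \textit{cylinder} in a smooth quasi-affine variety $Y$ we mean a principal open subset $Y_h = \lbrace h \ne 0 \rbrace$, $h \in \KK[Y]$, together with an isomorphism $Y_h \simeq C \times \A^1$ where $C$ is affine.
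Its \textit{ruling} is the vector field $\partial/\partial t$, where $t$ is the coordinate on~$\A^1$.
Since $\KK[Y_h] = \KK[Y]_h$, a principal open subset of $Y_h$ is principal in~$Y$.
The following way of clearing denominators is standard; compare \cite[\S\,7]{AZ} and \cite[\S\,3]{Sh}.

\begin{proposition} \label{prop_extension}
If $Y_h \simeq C \times \A^1$ is a cylinder then $h^k\,\partial/\partial t$ extends to an LND on $Y$ for all large~$k$.
\end{proposition}

\begin{proof}
Choose a finitely generated subalgebra $R \subset \KK[Y]$ containing $h$ such that $Y$ is open in $\Spec R$ and $R_h = \KK[Y_h]$.
Being invertible on $C \times \A^1$, the function $h$ does not depend on~$t$.
Hence $h^k\,\partial/\partial t$ is locally nilpotent, and for large $k$ it maps $R$ to~$hR$.
The corresponding action on $\Spec R$ fixes every zero of~$h$, in particular every point outside~$Y$.
So it preserves~$Y$.
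\end{proof}

Let $E \to Y$ be an affine bundle or a torsor under a torus and let $C \times \A^1 \subset Y$ be a cylinder containing a point~$y$.
An affine bundle over an affine variety is a vector bundle, and by Lindel's theorem~\cite{Li} every vector bundle on $C \times \A^1$ with $C$ smooth and affine is pulled back from~$C$.
Therefore
\begin{equation} \label{eqn_trivial}
\parbox{0.8\textwidth}{$E$ becomes trivial over $C \times \A^1$ after $C$ is replaced with a principal open subset containing the image of~$y$.}
\end{equation}

\begin{proposition} \label{prop_bundles}
Let $Y$ be a flexible variety.
\begin{enumerate}
\item
For every $y \in Y$, the rulings of the cylinders containing $y$ span~$T_yY$.

\item
The total space of every affine bundle over a big open subset of $Y$ is flexible.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $n = \dim Y > 0$.

(a) Let $\partial \ne 0$ be an LND on~$Y$.
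Embed $Y$ as an open subset in $\Spec R$ for a finitely generated $\partial$-stable subalgebra $R \subset \KK[Y]$.
The ideal of the complement is nonzero and $\partial$-stable, so it contains an element $g \ne 0$ with $\partial g = 0$.
Choose $s \in \KK[Y]$ with $\partial s \ne 0 = \partial^2 s$ and put $h = g\,\partial s$.
Then $Y_h$ is affine and $t = s/\partial s$ satisfies $\partial t = 1$, so $Y_h$ is a cylinder with ruling~$\partial$.
Applying this to $n$ generically independent LNDs, we obtain the claim for a general point.
By transitivity it holds for every point.

(b) By Theorem~\ref{thm_known}(b) we may assume that the bundle $E$ is defined over all of~$Y$.
It is quasi-affine because $E \to Y$ is an affine morphism.
By (a) and~(\ref{eqn_trivial}), every point of $E$ lies in principal open subsets of the form $C \times \A^1 \times \A^r$ such that the coordinate fields on the factors $\A^1 \times \A^r$ together span the tangent space at that point.
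Now apply Proposition~\ref{prop_extension}.
\end{proof}

\section{}

Our main tool is a substitute for a general linear projection, that is, a form of Gabber's presentation lemma~\cite[Lemma~3.1]{Ga} with a flexible target.
For a smooth subvariety of an affine flexible variety and the quotient by one $\GG_a$-action, a result of this kind is proved in~\cite[\S\,2]{KKT}.
We shall need singular subvarieties as well.
The idea of controlling the behavior at infinity by high powers of invariant functions is taken from~\cite{FKZ}.

\begin{theorem} \label{thm_projection}
Let $Y$ be a flexible variety of dimension $n \ge 1$ and let $\pr \colon Y \times \A^q \to Y$ be the projection.
Suppose $Z \subset Y \times \A^q$ is a closed subset with $\dim Z \le n-1$, $z \in Z$, and $H \subset T_z(Y \times \A^q)$ is a subspace with $T_zZ \subset H$ and $\dim H \le n$.
Then there is $\alpha \in \Aut(Y \times \A^q)$ such that the map $\rho = \pr \circ\, \alpha$ has the following properties:
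\begin{enumerate}
\item
$d_z\rho$ is injective on~$H$;

\item
$Z \cap \rho^{-1}(S) \to S$ is a closed embedding for some open neighborhood $S$ of~$\rho(z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The case $q = 0$ is trivial, and the general case follows from the case $q=1$ by induction.
Indeed, first apply the latter to the flexible variety $Y \times \A^{q-1}$, obtaining a map $\rho_1$ and a neighborhood~$S_1$.
Then apply the induction hypothesis to the closure $Z_1$ of $\rho_1(Z)$, the point $\rho_1(z)$, and the subspace $d_z\rho_1(H)$, obtaining $\rho_2$ and~$S_2$.
Take $\rho = \rho_2 \circ \rho_1$ and $S = S_2 \setminus \rho_2(Z_1 \setminus S_1)$.

So let $q = 1$, put $Y' = Y \times \A^1$, and let $t$ be the coordinate on~$\A^1$.
We write $\partial_t = \partial/\partial t$ and regard LNDs on $Y$ as LNDs on~$Y'$.

\textit{Step}~1.
We may assume $\partial_t(z) \notin H$.
Otherwise there is an LND $\delta$ on $Y$ with $\delta(z) \notin H$.
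The automorphism $\exp((t - t(z))\delta)$ fixes $z$ and takes $\partial_t(z)$ to $\partial_t(z) + \delta(z) \notin H$, so it suffices to replace $Z$ and $H$ with their preimages.

\textit{Step}~2.
Choose LNDs $\partial_1, \ldots, \partial_n$ on $Y$ that are independent at $\pr(z)$ and put $\partial_0 = \partial_{n+1} = \partial_t$.
For $0 \le j \le n$ there is $f_j \in \KK[Y']$ such that
\begin{equation*}
\partial_j f_j = 0, \qquad \partial_{j+1}f_j \ne 0, \qquad f_j(z) \ne 0.
\end{equation*}
Indeed, the kernel of $\partial_j$ has transcendence degree~$n$, so any derivation vanishing on it is proportional to $\partial_j$ over~$\KK(Y')$, whereas $\partial_j$ and $\partial_{j+1}$ are independent at~$z$.
The last condition is achieved by adding a constant.

Let $\beta_\sigma$ be the family given by Theorem~\ref{thm_known}(c) for~$Y'$.
For positive integers $k_0, \ldots, k_n$ to be chosen below and $\tau \in \A^{n+1}$, put
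\begin{equation*}
\nu_\tau = \exp(\tau_0 f_0^{k_0}\partial_0) \circ \cdots \circ \exp(\tau_n f_n^{k_n}\partial_n), \qquad
\alpha_{\sigma,\tau} = (\beta_\sigma \circ \nu_\tau)^{-1}.
\end{equation*}
The map $(\sigma,\tau) \mapsto (\sigma, \alpha_{\sigma,\tau}(z)) \in \A^s \times Y'$ is \'etale at the origin and hence dominant.

\textit{Step}~3.
Regard $\sigma$ and $\tau$ as variables annihilated by all~$\partial_j$.
For a nonzero $G \in \KK[Y'][\sigma,\tau]$, let $\deg_j G$ be the largest $d$ with $\partial_j^dG \ne 0$ and put $\lc_j G = \partial_j^dG/d!$ for this~$d$.
On products, $\deg_j$ is additive and $\lc_j$ is multiplicative.
Fix a nonzero $F \in \KK[Y']$ vanishing on $Z$ and define
\begin{equation*}
F_0 = F \circ \beta_\sigma, \qquad F_{j+1} = F_j \circ \exp(\tau_jf_j^{k_j}\partial_j) \quad (0 \le j \le n),
\end{equation*}
so that $F_{n+1} = F \circ \alpha_{\sigma,\tau}^{-1}$.
We claim that $k_0, \ldots, k_n$ can be chosen successively so that each $\lc_jF_j$ is the product of a monomial in $\tau$ and a nonzero element of~$\KK[Y'][\sigma]$.

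This is clear for $j = 0$.
Suppose it holds for some $j \le n$ and put $d = \deg_jF_j$.
Then
\begin{equation*}
F_{j+1} = \sum_{i=0}^d \tau_j^i f_j^{ik_j}\, \frac{\partial_j^iF_j}{i!}.
\end{equation*}
The value of $\deg_{j+1}$ on the $i$th summand is $ik_j\deg_{j+1}f_j + \deg_{j+1}(\partial_j^iF_j)$.
Here $\deg_{j+1}f_j > 0$ and the second term does not depend on~$k_j$.
For large $k_j$ the maximum is therefore attained only at $i = d$, which gives
\begin{equation*}
\lc_{j+1}F_{j+1} = \tau_j^d \,(\lc_{j+1}f_j)^{dk_j} \,\lc_{j+1}(\lc_jF_j)
\end{equation*}
and proves the claim.

\textit{Step}~4.
For $j = n+1$, the claim describes the leading coefficient of $F \circ \alpha_{\sigma,\tau}^{-1}$ as a polynomial in~$t$.
By the dominance established in Step~2, this coefficient is nonzero at the point $\alpha_{\sigma,\tau}(z)$ for all $(\sigma,\tau)$ in a dense open set~$\Omega$.
Since the polynomial vanishes on $\alpha_{\sigma,\tau}(Z)$, for $(\sigma, \tau) \in \Omega$ the restriction of $\rho = \pr \circ\, \alpha_{\sigma,\tau}$ to $Z$ is finite over a neighborhood of~$\rho(z)$.
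Property (a) is an open condition on $(\sigma,\tau)$, and it holds at the origin by Step~1.
Shrinking~$\Omega$, we may assume that it holds on~$\Omega$.

Fix $\tau$ such that $\Omega$ meets $\A^s \times \lbrace \tau \rbrace$.
Let $R$ be the set of pairs of distinct points of $Y'$ with the same image in~$Y$, and put $R_1 = \lbrace z \rbrace \times (Z \setminus \lbrace z \rbrace)$, $R_2 = \nu_\tau(R)$.
Then
\begin{equation*}
\dim R_1 + \dim R_2 \le (n-1) + (n+2) < 2\dim Y'.
\end{equation*}
By Theorem~\ref{thm_known}(c), there is $\sigma$ with $(\sigma,\tau) \in \Omega$ and $R_1 \cap \beta_\sigma(R_2) = \varnothing$.
The last equality says that $z$ is the only point of $Z$ over~$\rho(z)$.
As $d_z\rho$ is injective on $T_zZ$, this fiber is a reduced point.
Now (b) follows from finiteness and Nakayama's lemma.
\end{proof}

\section{}

We now describe flexible charts on a blow-up.
For centers in an affine space, projecting onto a hypersurface is also the starting point of~\cite{LT}.

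\begin{theorem} \label{thm_blowup}
Let $Y$ be a flexible variety, $c \ge 2$, and let $Z \subset Y \times \A^{c-1}$ be a smooth closed subvariety of codimension~$c$.
Then the blow-up $X$ of $Y \times \A^{c-1}$ along $Z$ is locally flexible.
\end{theorem}

\begin{proof}
The complement of the exceptional divisor is flexible by Theorem~\ref{thm_known}(b).
A point $x$ of the exceptional divisor is given by a point $z \in Z$ and a subspace $H \supset T_zZ$ of dimension $\dim Z + 1 = \dim Y$.
By Theorem~\ref{thm_projection} we may assume that $d_z\pr$ is bijective on $H$ and that $\pr|_Z$ is a closed embedding over an affine neighborhood $S$ of~$\pr(z)$.
Let $\Sigma \subset Y$ be the closure of~$\pr(Z)$.
It is a prime divisor, and after shrinking $S$ the ideal of $\Sigma \cap S$ is generated by some $p \in \KK[S]$.

Let $a$ be the vector of coordinates on $\A^{c-1}$.
Over~$S$, the ideal of $Z$ is generated by $p$ and the components of $a - \varphi$ for some $\varphi \in \KK[S]^{c-1}$.
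So $X$ contains the chart $S \times \A^{c-1}$ with fiber coordinates $b = (a - \varphi)/p$.
This chart contains~$x$, because $\Sigma \cap S$ is smooth and hence $dp$ does not vanish on~$H$.
The variety $X$ also contains $(Y \setminus \Sigma) \times \A^{c-1}$.
The two charts are glued over $S \setminus \Sigma$ by $a = \varphi + pb$, so their union is an affine bundle over the big open subset $(Y \setminus \Sigma) \cup S$ of~$Y$.
It is flexible by Proposition~\ref{prop_bundles}(b).
\end{proof}

\section{} \label{sect_local}

A birational morphism of smooth varieties need not be a composition of blow-ups with smooth centers, and the general case requires a different construction.
It applies to every morphism $\pi \colon X \to Y$ of smooth varieties with the following property:
\begin{equation} \label{eqn_condition}
\parbox{0.8\textwidth}{for some $r \ge 0$, an open subset $U \subset X$ is isomorphic over $Y$ to a big open subset of $M = Y \times \A^r$.}
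\end{equation}
A proper birational morphism satisfies~(\ref{eqn_condition}) with $r = 0$.
In this section we fix such a morphism $\pi$ as in~(\ref{eqn_condition}), with arbitrary~$r$, and assume that $Y$ is flexible.

Write the embedding $U \to M$ as $(\pi, u)$ and let $D$ be the union of the prime divisors of $X$ that do not meet~$U$.
The map $u$ is regular on $X \setminus D$.
The resulting birational morphism $X \setminus D \to M$ is \'etale in codimension one, hence \'etale, hence an open embedding.
So we may assume $U = X \setminus D$.

Fix a point $x \in D$, an affine neighborhood $V$ of~$x$, and a closed embedding $a_0 \colon V \to \A^q$ with $q \ge r$.
Then $(\pi, a_0)$ is a closed embedding of $V$ in $Y \times \A^q = M \times \A^{q-r}$.
Apply Theorem~\ref{thm_projection} to the flexible variety $M$ and the images of $D \cap V$, $x$, and~$T_xV$.
With the resulting automorphism $\alpha$, define
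\begin{equation*}
\Phi \colon U \times \A^q \to (M \times \A^{q-r}) \times \A^r = M \times \A^q, \qquad
\Phi(v,a) = \bigl(\alpha(\pi(v),a),\, u(v)\bigr).
\end{equation*}
This is an open embedding with big image.
Write $\Phi = (\mu, \zeta)$, where $\mu$ takes values in $M$ and $\zeta$ in~$\A^q$, and note that $\mu$ is regular on all of $X \times \A^q$.
Put
\begin{equation*}
\ell(v) = \mu(v, a_0(v)), \qquad \zeta_0(v) = \zeta(v,a_0(v)).
\end{equation*}

By the choice of $\alpha$, the map $\ell \colon V \to M$ is \'etale at $x$ and its restriction to $D \cap V$ is a closed embedding over a neighborhood $S$ of~$\ell(x)$.
Let $p$ be a local equation of the image of $D \cap V$ at~$\ell(x)$.
Since $\ell$ identifies the completed local rings at $x$ and $\ell(x)$, the function $f = \ell^*p$ is a local equation of $D$ at~$x$.
After shrinking $V$ and $S$ we may therefore assume the following: $S = \Spec A$, $V = \Spec B$, $p \in A$, the map $\ell \colon V \to S$ is \'etale, $fB$ is the ideal of $D \cap V$, and $A/pA \to B/fB$ is an isomorphism.
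(From now on $a_0$ is only needed as a regular map.)
As $p$ and $f$ are not zero divisors, it follows that
\begin{equation} \label{eqn_formal}
\ell^* \colon A/p^jA \xrightarrow{\ \sim\ } B/f^jB \quad \text{for all } j \ge 1.
\end{equation}

\begin{proposition} \label{prop_estimate}
After a further shrinking of $S$ and~$V$, there exist $k > 0$, $\varphi \in (A_p)^q$, and $Q \in \GL_q(A_p)$ with the following property.
Substitute $a = a_0 + f^kb$ in $\mu$ and~$\zeta$, and regard the results as rational maps on $V \times \A^q$ with fiber coordinates~$b$.
Then, in a neighborhood of the divisor $\Delta = \lbrace f = 0 \rbrace \subset V \times \A^q$, the function $\mu^*p/f$ is regular and invertible and the vector function
\begin{equation} \label{eqn_w}
w = \mu^*(p^{-k}Q) \cdot (\zeta - \mu^*\varphi)
\end{equation}
is regular.
Moreover, $w = b$ on~$\Delta$.
\end{proposition}

\begin{proof}
Since $\ell$ is \'etale, there are vector fields $\xi_1, \ldots, \xi_q$ on $V$ with $d\ell(\xi_i) = (\partial\mu/\partial a_i)|_{a = a_0}$.
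Let $J$ be the square matrix over $B_f$ with columns
\begin{equation*}
J_i = (\partial\zeta/\partial a_i)|_{a = a_0} - \xi_i(\zeta_0).
\end{equation*}
Lift each $\xi_i$ to the graph of~$a_0$.
At every point of this graph over $V \setminus D$, the vectors $\partial/\partial a_i - \xi_i$ are linearly independent and $d\Phi$ takes them to $(0,J_i)$.
As $\Phi$ is an open embedding, $J \in \GL_q(B_f)$.

Choose $d \ge 0$ such that $f^d\zeta$ has entries in $B[a]$ and $f^dJ^{-1}$ has entries in~$B$, and put $k = 2d+3$.
By~(\ref{eqn_formal}) there are a vector $\varphi$ and a matrix $Q$ over $A_p$ such that all entries of $\ell^*\varphi - \zeta_0$ and $\ell^*Q - J^{-1}$ lie in~$f^{2k}B$.
The matrix $f^{d+1}J$ has entries in~$B$, so $(\ell^*Q)J$ has entries in $B$ and is congruent to the identity modulo~$f$.
Hence, near~$x$, the divisor of $\ell^*\det Q$ is supported on~$D$.
Since $\ell$ is \'etale, near $\ell(x)$ the divisor of $\det Q$ is supported on $\lbrace p = 0 \rbrace$.
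Replacing $S$ with a principal neighborhood of $\ell(x)$ and $V$ with its preimage, we get $Q \in \GL_q(A_p)$.

Now make the substitution $a = a_0 + f^kb$.
Let $\widehat B$ be the $f$-adic completion of $B[b]$ and let $O(f^j)$ stand for any scalar, vector, or matrix with entries in $f^j\widehat B \subset \widehat B[1/f]$.
Since $\mu$ maps $\Delta$ to~$S$, it defines a homomorphism $\mu^* \colon A \to \widehat B$, which is congruent to $\ell^*$ modulo~$f^k$.
As $\ell$ is \'etale, there is a unique homomorphism $\theta \colon B \to \widehat B$ that is congruent to the inclusion modulo $f^k$ and satisfies $\theta \circ \ell^* = \mu^*$.
Put $\xi = \sum b_i\xi_i$.
Modulo $f^{2k}$, the map $g \mapsto \theta(g) - g$ is a derivation.
It agrees with $f^k\xi$ on $\ell^*A$ and therefore on~$B$, so
\begin{equation*}
\theta(g) = g + f^k\xi(g) + O(f^{2k}) \quad \text{for } g \in B.
\end{equation*}
In particular,
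\begin{equation} \label{eqn_p}
\mu^*p = \theta(f) = f \cdot \bigl(1 + f^{k-1}\xi(f) + O(f^{2k-1})\bigr).
\end{equation}
Thus $\theta$ extends to~$B_f$, and $\theta(f^{-d}) = f^{-d}\bigl(1 - d\,f^{k-1}\xi(f) + O(f^{2k-2})\bigr)$.
Multiplying these expansions, we find
\begin{equation} \label{eqn_theta}
\theta(g) = g + f^k\xi(g) + O(f^{2k-d-2}) \quad \text{for } g \in f^{-d}B,
\end{equation}
where $\xi(g) = O(f^{-d-1})$.

We have $\mu^*\varphi = \theta(\zeta_0) + O(f^{2k})$ and $\mu^*Q = \theta(J^{-1}) + O(f^{2k})$.
Further, Taylor's formula for the polynomial $f^d\zeta$ gives
\begin{equation*}
\zeta = \zeta_0 + f^k\sum_i b_i\,(\partial\zeta/\partial a_i)|_{a = a_0} + O(f^{2k-d}).
\end{equation*}
Applying~(\ref{eqn_theta}) to $\zeta_0$ and $J^{-1}$ and using $k = 2d+3$, we obtain
\begin{equation*}
\zeta - \mu^*\varphi = f^k\bigl(Jb + O(f^{d+1})\bigr), \qquad \mu^*Q = J^{-1} + O(f^{d+2}).
\end{equation*}
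Since $J = O(f^{-d-1})$ and $J^{-1} = O(f^{-d})$, these two equalities and~(\ref{eqn_p}) yield $w = b + O(f)$.

Finally, a function that is regular near $\Delta$ is divisible there by $f^j$ if and only if its image in $\widehat B$ is.
So~(\ref{eqn_p}) shows that $\mu^*p/f$ is regular and invertible near~$\Delta$.
Consequently, $f^jw$ is regular near $\Delta$ for some~$j$, and the equality $w = b + O(f)$ gives the remaining assertions.
\end{proof}

\section{}

In the next theorem we use Proposition~\ref{prop_estimate} to put two affine bundle structures on almost the same variety.
This is in the spirit of Danielewski's fiber product construction~\cite{Da}, which was applied to flexibility by Dubouloz~\cite{Du}.
For rational varieties, a related problem of making a rational map regular at a prescribed point is solved by Banecki~\cite{Ba}.

\begin{theorem} \label{thm_birational}
Let $\pi \colon X \to Y$ be a morphism of smooth varieties satisfying~\textup{(\ref{eqn_condition})} with $Y$ flexible.
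Then for every $x \in X$ there exist an open neighborhood $X^\circ$ of~$x$, an affine bundle $\Gamma \to X^\circ$, and a flexible open subset $W \subset \Gamma$ containing the fiber over~$x$.
\end{theorem}

\begin{proof}
We keep the notation of \S\,\ref{sect_local}.
The set $U$ is flexible by Theorem~\ref{thm_known}(b), so we may assume $x \in D$.
Let $\Gamma$ be the affine bundle over $X^\circ = U \cup V$ obtained from $U \times \A^q$ (with coordinates~$a$) and $V \times \A^q$ (with coordinates~$b$) by the gluing
\begin{equation*}
a = a_0 + f^kb.
\end{equation*}
Thus $\Gamma$ is the disjoint union of $U \times \A^q$ and~$\Delta$.
As $a$ is regular on~$\Gamma$, so is~$\mu$.

Let $\Sigma$ be the closure in $M$ of the divisor $\lbrace p = 0 \rbrace \subset S$.
Every component of $\Sigma$ meets~$S$, so $M^\circ = (M \setminus \Sigma) \cup S$ is big in~$M$.
Let $\Gamma'$ be the affine bundle over $M^\circ$ obtained from $(M \setminus \Sigma) \times \A^q$ (with coordinates~$\zeta$) and $S \times \A^q$ (with coordinates~$w$) by the gluing
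\begin{equation*}
w = p^{-k}Q \cdot (\zeta - \varphi).
\end{equation*}
It is the disjoint union of $(M \setminus \Sigma) \times \A^q$ and $\Delta' = \lbrace p = 0 \rbrace \subset S \times \A^q$.
By Proposition~\ref{prop_bundles}(b), $\Gamma'$ is flexible.

Put $W_0 = \lbrace (v,a) \in U \times \A^q \mid \mu(v,a) \notin \Sigma \rbrace$ and $W = W_0 \cup \Delta$.
Near~$\Delta$, the map $\mu$ takes values in $S$ and $\mu^*p/f$ is invertible, so $W$ is open in~$\Gamma$.
By Proposition~\ref{prop_estimate}, the restriction of $\Phi$ to $W_0$ extends to a morphism $W \to \Gamma'$, which is given on $\Delta$ by $(v,b) \mapsto (\ell(v),b)$.
In view of~(\ref{eqn_formal}), it maps $\Delta$ isomorphically onto~$\Delta'$.
It also maps $W_0$ isomorphically onto a big open subset of $\Gamma' \setminus \Delta'$.
So $W \to \Gamma'$ is injective and birational, and by Zariski's main theorem it is an open embedding.
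Its image is big, whence $W$ is flexible.
\end{proof}

\section{}

The conclusion of Theorem~\ref{thm_birational} leads to the following notion.

\begin{definition}
A morphism is \textit{admissible} if it is a finite composition of open embeddings and projections of affine bundles.
A smooth variety $X$ is \textit{flexibly covered} if each of its points lies in the image of an admissible morphism $W \to X$ with $W$ flexible.
\end{definition}

This condition is local on~$X$, and it holds whenever $X \times \A^N$ is locally flexible.
We now show that it nevertheless produces global automorphisms.

\begin{theorem} \label{thm_global}
Let $X$ be flexibly covered and let $E$ be a quasi-affine variety.
Suppose that either $E$ is an affine bundle over~$X$, or $E$ is a torsor over $X$ under a torus $T$ and $\KK[E]^\times = \KK^\times$.
Then $E$ is stably flexible.
\end{theorem}

For a point $y$ of a smooth quasi-affine variety~$Y$, consider all cylinders in all products $Y \times \A^N$ and the values of their rulings at points over~$y$.
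Let $\Lambda_yY \subset T_yY$ be the span of the projections of these vectors.
If $Y$ is flexible then $\Lambda_yY = T_yY$ by Proposition~\ref{prop_bundles}(a).

\begin{proposition} \label{prop_Lambda}
Let $\psi \colon Y' \to Y$ be a morphism of smooth quasi-affine varieties, $y' \in Y'$, and $y = \psi(y')$.
\begin{enumerate}
\item
If $\psi$ is an affine bundle then $\Lambda_{y'}Y' \supset (d\psi)^{-1}(\Lambda_yY)$.

\item
If $\psi$ is a torsor under a torus then $d\psi(\Lambda_{y'}Y') \supset \Lambda_yY$.

\item
If $\psi$ is admissible then $d\psi(\Lambda_{y'}Y') \subset \Lambda_yY$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a) and~(b), statement~(\ref{eqn_trivial}) applied to $Y \times \A^N$ shows that every ruling lifts to a ruling.
In (a), the vectors tangent to the fiber also lie in $\Lambda_{y'}Y'$, because $Y'$ is trivial over an affine principal neighborhood of~$y$.

In (c), all the intermediate varieties are quasi-affine, so it suffices to treat the case where $Y'$ is an affine bundle (possibly of rank~$0$) over an open subset $Y^\circ \subset Y$.
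We use Jouanolou's construction~\cite{Jo}.
Choose $h_1, \ldots, h_m \in \KK[Y]$ such that the sets $Y_{h_i}$ are affine and their union is~$Y^\circ$.
Let $t_1, \ldots, t_m$ be coordinates on $\A^m$, and put $h = \sum t_ih_i$ and $P = \lbrace h = 1 \rbrace \subset Y \times \A^m$.
Then $P$ is an affine bundle over $Y^\circ$ and
\begin{equation} \label{eqn_principal}
(Y \times \A^m)_h \simeq P \times \GG_m \quad \text{over } Y.
\end{equation}
The variety $P$ is affine, since the $h_i$ generate the unit ideal of $\KK[P]$ and the sets $P_{h_i}$ are affine.
Therefore $P' = P \times_{Y^\circ} Y'$ is a vector bundle over~$P$, and there is a surjection of vector bundles $P \times \A^l \to P'$.
Both maps in the chain $P \times \A^l \to P' \to Y'$ are affine bundles.
By~(a), for any point $e \in P \times \A^l$ over $y'$, the image of $\Lambda_e(P \times \A^l)$ in $T_yY$ contains $d\psi(\Lambda_{y'}Y')$.
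On the other hand, by~(\ref{eqn_principal}) the product of $\GG_m$ with a cylinder in $P \times \A^{l+N}$ is a cylinder in $Y \times \A^{m+l+N}$.
So this image is contained in~$\Lambda_yY$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_global}}]
Let $e \in E$ lie over $x \in X$, and choose an admissible morphism $W \to X$ with $W$ flexible whose image contains~$x$.
The projection $W \times_X E \to E$ is admissible, and in particular smooth.
Apply Proposition~\ref{prop_Lambda}(a) or (b) to $W \times_X E \to W$ and then Proposition~\ref{prop_Lambda}(c) to $W \times_X E \to E$.
We find that $\Lambda_eE = T_eE$ in the first case and that $\Lambda_eE$ maps onto $T_xX$ in the second.

In the first case let $T$ be the trivial group.
Let $E_N \subset E$ be the set of points over which the tangent spaces of $E \times \A^N$ are spanned by the values of LNDs and the tangent spaces to $T$-orbits.
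The spanning condition is open and invariant under translations of $\A^N$, so $E_N$ is open.
Clearly, $E_N \subset E_{N+1}$.
By the above and Proposition~\ref{prop_extension}, the sets $E_N$ cover~$E$, hence $E_N = E$ for some~$N$.
This settles the first case.

In the second case, all orbits of the group generated by $T$ and $\SAut(E \times \A^N)$ are open, so this group is transitive.
We now use a result of Timashev presented in~\cite[\S\,4]{Sh}: if a smooth variety has only constant invertible functions and the group generated by $\SAut$ and a connected linear algebraic group of automorphisms is transitive on it, then $\SAut$ itself is transitive.
So $E \times \A^N$ is flexible by Theorem~\ref{thm_known}(a).
\end{proof}

\section{}

We can now prove the results announced in \S\,\ref{sect_intro} and in the abstract.

\begin{corollary} \label{crl_birational}
Let $\pi \colon X \to Y$ be a proper birational morphism of smooth varieties or, more generally, a morphism satisfying~\textup{(\ref{eqn_condition})}.
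If $Y$ is flexibly covered then so is~$X$.
\end{corollary}

\begin{proof}
Given $x \in X$, choose an admissible morphism $W \to Y$ with $W$ flexible whose image contains~$\pi(x)$.
Then $X \times_Y W \to X$ is admissible and its image contains~$x$.
The morphism $X \times_Y W \to W$ satisfies~(\ref{eqn_condition}), since a smooth base change preserves big open subsets.
By Theorem~\ref{thm_birational}, the variety $X \times_Y W$ is flexibly covered.
\end{proof}

A \textit{Jouanolou torsor} over $X$ is an affine bundle over $X$ whose total space is affine; every quasi-projective variety has one (see~\cite{Jo}).
If $X$ is smooth and projective, $\dim X > 0$, and $L$ is an ample line bundle, we call the affine cone $\Spec \bigoplus_{j \ge 0} H^0(X,L^j)$ (stably) flexible if the complement of its vertex is.

\begin{corollary} \label{crl_equivalent}
For a smooth quasi-projective variety~$X$, the following conditions are equivalent:
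\begin{enumerate}
\item $X$ is flexibly covered;
\item every Jouanolou torsor over $X$ is stably flexible;
\item some Jouanolou torsor over $X$ is flexible.
\end{enumerate}
If $X$ is projective and $\dim X > 0$ then they are also equivalent to each of the following:
\begin{enumerate}[resume]
\item every affine cone over $X$ is stably flexible;
\item some affine cone over $X$ is stably flexible.
\end{enumerate}
\end{corollary}

\begin{proof}
The complement $E$ of the vertex in an affine cone is a quasi-affine $\GG_m$-torsor over $X$ with only constant invertible functions.
So (a) implies (b) and (d) by Theorem~\ref{thm_global}.
The product of a Jouanolou torsor with $\A^N$ is again a Jouanolou torsor, so (b) implies~(c).
Clearly, (c) implies (a) and (d) implies~(e).
Finally, $E$ is open in the total space of a line bundle, so $E \times \A^N \to X$ is admissible and surjective.
Thus (e) implies~(a).
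\end{proof}

Combining the last two corollaries, we obtain

\begin{corollary} \label{crl_cones}
Let $X \to Y$ be a birational morphism of smooth projective varieties of positive dimension.
If some affine cone over $Y$ is stably flexible then every affine cone over $X$ is stably flexible, and $X$ has a flexible Jouanolou torsor.
\end{corollary}

For instance, $Y$ may be a projective space, a flag variety, a smooth Fano--Mukai fourfold of genus~$10$ (see~\cite{PZ}), or one of the smooth intersections of two quadrics treated in~\cite{ST}.

It remains to answer the stable form of the question from~\cite{KKT}.

\begin{corollary} \label{crl_KKT}
Suppose $Y \times \A^m$ is locally flexible; this holds for some $m$ if $Y$ is locally stably flexible.
Let $X$ be obtained from $Y$ by successive blow-ups along smooth irreducible centers of codimensions $c_1, \ldots, c_s \ge 2$.
Then $X \times \A^N$ is locally flexible for $N = m + \sum_{i=1}^s (c_i - 1)$.
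\end{corollary}

\begin{proof}
By induction it suffices to consider one blow-up, with center $Z$ of codimension~$c$.
The variety $X \times \A^{m+c-1}$ is the blow-up of $Y \times \A^{m+c-1}$ along $Z \times \A^{m+c-1}$.
Cover $Y \times \A^m$ by flexible open subsets $W$ and apply Theorem~\ref{thm_blowup} to each $W \times \A^{c-1}$ that meets the center.
\end{proof}

\begin{remark}
A disconnected smooth center can be blown up one component at a time, so it is also covered by Corollary~\ref{crl_KKT}.
If $X \times \A^N$ is locally flexible then $X$ is algebraically elliptic (see~\cite[\S\S\,1.6,\,2.1]{Za}).
Hence the main theorems of \cite{LT} and \cite{KKT} on subellipticity follow from the case of a single blow-up.
\end{remark}

\let\section\plainsection

\end{document}
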